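\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\Rh{\mathcal{R}_h}
\def\diiv{\operatorname{div}}
\def\Span{\operatorname{span}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}[section]

\begin{document}
\title{Numerical Homogenization of the Acoustic Wave Equation with a Fixed Stencil and No Cordes Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the acoustic wave equation in a planar medium whose density and bulk modulus are merely measurable, with positive upper and lower bounds. We show that the products of the usual hat functions with a fixed finite family of harmonic functions of the medium give an energy error $O(h)$. The size of the family does not depend on $h$. It is proportional to the square root of the contrast, and this dependence is optimal. This removes the Cordes type condition of Owhadi and Zhang without the logarithmic growth of supports or local dimensions found in later methods. Larger fixed families give arbitrarily high order. In dimension three we prove that no bounded number of basis functions per node gives the order $h$ uniformly in the medium, but that $O(\log\log(1/h))$ functions do.
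\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bi-Lipschitz image of a disc, for instance a bounded convex domain, and let $T>0$. We study the acoustic wave equation
\begin{equation}\label{wave}
\begin{cases}
K^{-1}\partial_t^2u-\diiv(a\nabla u)=g&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u=u_0,\quad \partial_tu=u_1&\text{at }t=0.
\end{cases}
\end{equation}
The inverse density $a(x)$ is a measurable symmetric matrix with eigenvalues in $[a_{\min},a_{\max}]\subset(0,\infty)$. The bulk modulus $K(x)$ is measurable with values in $[K_{\min},K_{\max}]\subset(0,\infty)$. Nothing else is assumed about the medium. In seismic applications one medium is probed with many sources, so it pays to solve a few fine scale problems once if they yield a small sparse system for all later runs.

Owhadi and Zhang \cite{OZ08} obtained such a system from two fine scale problems, building on \cite{BCO,OZ07}. Let $F$ solve $\diiv a\nabla F=0$ with $F(x)=x$ on $\partial\Omega$. They proved that $u\circ F^{-1}\in L^\infty(0,T;H^2)$ and that finite elements composed with $F$ converge at the rate $h$. Both results require a Cordes type condition: the matrix ${}^t\nabla F\,a\nabla F$ must have bounded anisotropy and a trace bounded away from zero. As they point out, this can fail for a checkerboard. Jiang, Efendiev and Ginting \cite{JEG} multiply several global fields by a partition of unity \cite{BM}, and take as a hypothesis that the solution depends smoothly on these fields.

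Later methods cover all bounded coefficients, but their stencils grow as $h\to0$. The localized bases of \cite{OZ11} and the localized orthogonal decomposition \cite{MP,AH} need at least of the order of $|\log h|$ layers of elements, and so does the recent high order method for waves \cite{KKMW}. Super-localization \cite{HP} aims at $|\log h|^{(d-1)/d}$ layers in dimension $d$. Spectral generalized finite elements \cite{BL} and the AL basis \cite{GGS} keep the supports fixed and use a power of $|\log h|$ functions per patch. The best available width estimate (see \cite{HMP} and the work of Jin cited there) leads to the power $d-1$. Ye \cite{Ye} proved that a fixed stencil cannot converge uniformly in $a$ if each basis function is computed from nearby values of $a$ only. The case of a basis designed from the whole coefficient is left open there.

We show that in the plane a fixed stencil suffices for every medium. On the domains considered in \cite{OZ08}, it is enough to precompute
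\[
\big\lfloor4\sqrt{a_{\max}/a_{\min}}\big\rfloor+2
\]
harmonic functions with explicit boundary values, and they serve for all mesh sizes. We also reach any prescribed order of convergence with a fixed stencil. In dimension three we show that a bounded number of basis functions per element is not enough once the contrast is large. Thus Ye's question, with bounded local multiplicity, has opposite answers for $d=2$ and $d=3$. In every dimension we reduce the power of $|\log h|$ to $\log\log(1/h)$.

Our planar spaces have the same form as those of \cite{JEG}, and the idea that a few global solutions describe all others at small scales is put forward in the last section of \cite{OZ08}. The difference lies in the proof, which estimates no second derivative. We represent the local error by a dual solution and make this one function harmonic by a quasiconformal change of variables. Each precomputed function then forces a critical point on the boundary, and many critical points force fast decay. The change of variables is the classical Bers--Nirenberg representation, which was used to study critical points and harmonic coordinates in \cite{AM,AN}. The three dimensional example borrows the switching of Fourier modes from the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller \cite{Mi}.

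Section \ref{results} contains the constructions and the statements, Section \ref{proofs} the proofs, and Section \ref{conclusion} some remaining questions.

\section{Main Results}\label{results}

Write $L:=-\diiv a\nabla$, and let $L^{-1}:L^2(\Omega)\to H^1_0(\Omega)$ be its inverse. Set
\[
\G v:=L^{-1}(K^{-1}v),\qquad a[v,w]:=\int_\Omega\nabla v\cdot a\nabla w,\qquad a[v]:=a[v,v].
\]
The norm of $L^2(E)$ is $\|\cdot\|_E$, and $\|\cdot\|:=\|\cdot\|_\Omega$. Constants $C$ may depend on $\Omega$, $T$, the four bounds on $a$ and $K$, and the quantities $\Psi$, $q$, $C_X$ introduced below. They do not depend on the discretization steps or on any other feature of the medium.

\subsection{Compensation Phenomena}

Let $\D$ be the unit disc and fix a bi-Lipschitz homeomorphism $\Psi:\overline\Omega\to\overline\D$. Let $k_\Omega$ be the essential supremum of the ratio of the larger to the smaller singular value of $D\Psi$, and put
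\[
\kappa:=k_\Omega\sqrt{a_{\max}/a_{\min}}.
\]
If $\Omega$ is simply connected and of class $C^2$, Kellogg's theorem allows us to take $\Psi$ conformal, so that $k_\Omega=1$. For $x_0\in\overline\Omega$ and $r,D>0$ define
\[
\omega_r=\omega_r(x_0):=\{x\in\Omega:|\Psi(x)-\Psi(x_0)|<r\},\qquad
[f]_{D,r}:=\sup_{R\ge r}\Big(\frac rR\Big)^D\|f\|_{\omega_R}.
\]

Given $n\ge1$, set $\delta_n:=1/(4n+4)$. For $0\le j\le n$ let $\xi_j:=e^{2\pi ij/(n+1)}$ and $b_j:=(\delta_n-|\Psi-\xi_j|)_+$, and solve
\begin{equation}\label{Fj}
\begin{cases}
\diiv a\nabla F_j=0&\text{in }\Omega,\\
F_j=b_j&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Let $j(x_0)$ be the index of a point $\xi_j$ nearest to $\Psi(x_0)$, and put
\[
\F_n(x_0):=\Span\{F_j:j\ne j(x_0)\}.
\]
The points $\xi_j$ are at least $16\delta_n$ apart. Hence
\begin{equation}\label{far}
b_j=0\ \text{ on }\omega_{7\delta_n}(x_0)\qquad\text{for }j\ne j(x_0).
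\end{equation}
These spaces suffice for first order accuracy. For higher orders, given integers $n_1,n_2,\dots$, we set
\begin{equation}\label{Wq}
\begin{split}
W_1(x_0)&:=\F_{n_1}(x_0),\\
W_{k+1}(x_0)&:=\F_{n_{k+1}}(x_0)+\G\big(W_k(x_0)+\R\big)+L^{-1}\mathbb P_{2k-1},
\end{split}
\end{equation}
where $\mathbb P_m$ denotes the polynomials of degree at most $m$. For fixed $q$, all the spaces $W_q(x_0)$ are obtained from one finite list of elliptic problems.

\begin{Theorem}\label{comp}
Let $n_1:=\lfloor4\kappa\rfloor+1$ and $\alpha:=n_1/(4\kappa)>1$. There are integers $n_2,n_3,\ldots\ge n_1$, depending only on $\kappa$, with the following property. Let $q\ge1$ and
\begin{equation}\label{class}
w=\sum_{k=1}^q\G^{q-k}L^{-1}f_k,\qquad f_k\in H^{2k-2}(\Omega).
\end{equation}
Then for all $x_0\in\overline\Omega$ and $0<r\le1$,
\begin{equation}\label{local}
\min_{P\in W_q(x_0)}\|\nabla(w-P)\|_{\omega_r(x_0)}\le Cr^{2q-1}\sum_{k=1}^q[\nabla^{2k-2}f_k]_{\alpha,r}.
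\end{equation}
\end{Theorem}

\begin{Remark}
For $q=1$ the theorem applies to $w=u(t)$ with $f_1=g-K^{-1}\partial_t^2u$. It takes the place of \cite[Theorem 2.1]{OZ08}. We do not claim that $u\circ F^{-1}\in H^2$. We obtain directly the Taylor estimate for which that regularity is used.
\end{Remark}

\subsection{Numerical Homogenization in Space}

Fix $q$ and let $0<h\le\delta_{n_q}$. Let $(\varphi_i)$ be a finite, nonnegative, Lipschitz partition of unity on $\Omega$, with nodes $x_i\in\overline\Omega$, such that:
\begin{itemize}
\item $\varphi_i=0$ outside $\omega_h(x_i)$, and $|\nabla\varphi_i|\le C_X/h$;
\item for $R\ge h$, each point lies in at most $C_X(R/h)^2$ of the sets $\omega_R(x_i)$.
\end{itemize}
The hat functions of any quasi-uniform mesh covering $\Omega$ qualify, with $h$ a fixed multiple of the mesh size. Call $x_i$ interior if $|\Psi(x_i)|<1-h$. The solution space is
\begin{equation}\label{Vh}
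V^h:=\Span\{\varphi_i:x_i\text{ interior}\}+\sum_i\varphi_iW_q(x_i).
\end{equation}
By \eqref{far}, $V^h\subset H^1_0(\Omega)$. The number of generators per node does not depend on $h$, and for $q=1$ it is at most $\lfloor4\kappa\rfloor+2$. So $\dim V^h\le Ch^{-2}$, and the mass and stiffness matrices have a bounded number of nonzero entries in each row.

\begin{Theorem}\label{approx}
For every $f\in L^2(\Omega)$,
\begin{equation}\label{first}
\inf_{v\in V^h}\|\nabla(L^{-1}f-v)\|\le Ch\|f\|.
\end{equation}
For every $w$ of the form \eqref{class},
\begin{equation}\label{high}
\inf_{v\in V^h}\|\nabla(w-v)\|\le Ch^{2q-1}\sum_{k=1}^q\|f_k\|_{H^{2k-2}(\Omega)}.
\end{equation}
\end{Theorem}

\begin{Remark}\label{lip}
Estimate \eqref{first} also holds on every bounded Lipschitz domain of the plane, simply connected or not, with hat functions and a bounded number of generators per node. One solves \eqref{Fj} on finitely many fixed subdomains; see Section \ref{pspace}.
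\end{Remark}

Let $\Rh$ be the $a$-orthogonal projection of $H^1_0(\Omega)$ onto $V^h$. Define $u_h:[0,T]\to V^h$ by
\begin{equation}\label{semi}
\begin{cases}
(K^{-1}\partial_t^2u_h,\psi)+a[u_h,\psi]=(g,\psi)\quad\text{for all }\psi\in V^h,\\
u_h(0)=\Rh u_0,\qquad\partial_tu_h(0)=\Rh u_1.
\end{cases}
\end{equation}

\begin{Assumption}[data of order $m$]\label{data}
We have $g\in H^m(0,T;L^2(\Omega))$. The initial derivatives, defined by $K^{-1}u_{j+2}=\partial_t^jg(0)-Lu_j$, satisfy $u_0,\dots,u_m\in H^1_0(\Omega)$ and $u_{m+1}\in L^2(\Omega)$. We write
\[
\M_m:=\|g\|_{H^m(0,T;L^2)}+\sum_{j=0}^m\|\nabla u_j\|+\|u_{m+1}\|.
\]
\end{Assumption}

The case $m=2$ is \cite[Assumption 2.2]{OZ08}, with the boundary conditions made explicit.

\begin{Theorem}\label{space}
(i) For data of order $2$ and all $t\in[0,T]$,
\[
\|\partial_t(u-u_h)(t)\|+\|\nabla(u-u_h)(t)\|\le Ch\,\M_2.
\]
(ii) Suppose that the data are of order $2q+1$ and that
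\[
\mathcal N_q:=\M_{2q+1}+\|g\|_{H^{2q+1}(0,T;H^{2q-2})}<\infty.
\]
Then for all $t\in[0,T]$,
\[
\|(u-u_h)(t)\|+\|\partial_t(u-u_h)(t)\|+h\|\nabla(u-u_h)(t)\|\le Ch^{2q}\mathcal N_q.
\]
\end{Theorem}

Part (i) gives the rate of \cite[Theorem 2.2]{OZ08} with no Cordes condition and with a constant that is uniform in the medium.

\subsection{Numerical Homogenization in Time and Space}

Let $t_l=l\Delta t$ be a uniform partition of $[0,T]$. Starting from $v^0=\Rh u_0$ and $p^0=\Rh u_1$, define $v^l,p^l\in V^h$ by the trapezoidal scheme
\begin{equation}\label{cn}
\begin{split}
v^{l+1}-v^l&=\tfrac{\Delta t}2(p^{l+1}+p^l),\\
\big(K^{-1}(p^{l+1}-p^l),\psi\big)+\tfrac{\Delta t}2a[v^{l+1}+v^l,\psi]&=\int_{t_l}^{t_{l+1}}(g,\psi)\,dt\quad\text{for all }\psi\in V^h.
\end{split}
\end{equation}

\begin{Theorem}\label{time}
The error $\max_l\big(\|\partial_tu(t_l)-p^l\|+\|\nabla(u(t_l)-v^l)\|\big)$ is at most $C(h+\Delta t)\M_2$ in case (i) of Theorem \ref{space}, and at most $C(h^{2q-1}+\Delta t^2)\mathcal N_q$ in case (ii).
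\end{Theorem}

No relation between $h$ and $\Delta t$ is required, and the term $\Delta t/h$ of \cite[Theorem 2.4]{OZ08} does not appear.

\subsection{The Number of Basis Functions}

Let $B_h$ be the ball of radius $h$ about the origin. For a space $V$, the number $\dim V|_{B_h}$ is a lower bound for the number of basis functions whose supports meet $B_h$. Our first statement is that the linear dependence on $\kappa$ cannot be improved.

\begin{Theorem}\label{contrast}
Let $\Omega=\D$ and $\kappa>1$. There is a coefficient $a$ with $a_{\max}/a_{\min}=\kappa^2$ such that any family of spaces $V^h$ satisfying \eqref{first} has $\dim V^h|_{B_h}\ge2\kappa-2$ for all small $h$.
\end{Theorem}

The second is that Theorem \ref{approx} has no analogue in dimension three, however the basis is chosen.

\begin{Theorem}\label{three}
There is an absolute constant $\Lambda$ with the following property. Let $\Omega\subset\R^3$ be a bounded domain containing the origin, and let $m\in\mathbb N$ and $M>0$. For every sufficiently small $h$ there is a scalar coefficient $1\le a\le\Lambda$ such that every subspace $V\subset H^1_0(\Omega)$ with $\dim V|_{B_h}<m$ satisfies
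\[
\sup_{\|f\|=1}\ \inf_{v\in V}\|\nabla(L^{-1}f-v)\|\ge Mh.
\]
\end{Theorem}

The third is that the necessary growth is very slow.

\begin{Theorem}\label{loglog}
Let $\Omega\subset\R^d$ be a bounded domain and $0<h\le1/16$. For every $a$ there is a space $V^h\subset H^1_0(\Omega)$ which satisfies \eqref{first} and is spanned by functions supported in the cubes $x_i+[-h,h]^d$, $x_i\in h\mathbb Z^d$, with at most $C\log\log(1/h)$ functions per cube. Case (i) of Theorems \ref{space} and \ref{time} holds for this space.
\end{Theorem}

\section{Proofs}\label{proofs}

Each subsection below treats the corresponding subsection of Section \ref{results}.

\subsection{Compensation Phenomena: Proof of Theorem \ref{comp}}

The change of variables $\Psi$ replaces $a$ by $D\Psi\,a\,{}^tD\Psi/|\det D\Psi|$ and changes all norms and right hand sides by bounded factors. After dividing the coefficient by $\sqrt{a_{\min}a_{\max}}$, we may therefore assume in Lemmas \ref{iso}--\ref{growth} that
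\[
\Omega=\D,\qquad\Psi=\mathrm{id},\qquad\kappa^{-1}\le a\le\kappa.
\]
In these lemmas the constants depend only on $\kappa$, $n$ and the exponents.

We use three classical facts on quasiconformal maps; see \cite{Ah} and \cite[Chapters 3 and 5]{AIM}.
\begin{itemize}
\item[(Q1)] Let $\tilde a$ be a measurable symmetric matrix on $\D$ with determinant $1$ and eigenvalues in $[\kappa^{-1},\kappa]$. There is a $\kappa$-quasiconformal map $\chi$ of the plane with $\chi(\D)=\D$, $\chi(0)=0$ and $D\chi\,\tilde a\,{}^tD\chi=(\det D\chi)I$ a.e.\ in $\D$. Composition with $\chi^{\pm1}$ preserves $H^1(\D)$ and $H^1_0(\D)$, and the chain rule and the change of variables formula hold.
\item[(Q2)] (Mori) On $\overline\D$ we have $|\chi^{\pm1}(x)-\chi^{\pm1}(x')|\le16|x-x'|^{1/\kappa}$.
\item[(Q3)] If $|x-x_0|\le t|x'-x_0|$, then
$|\chi(x)-\chi(x_0)|\le C\max(t^\kappa,t^{1/\kappa})|\chi(x')-\chi(x_0)|$.
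\end{itemize}

\begin{Lemma}\label{iso}
For each $v\in H^1(\D)$ there is a map $\chi$ as in (Q1) such that, for all $w\in H^1(\D)$ and all measurable $E\subset\D$,
\[
\int_E\nabla w\cdot a\nabla v=\int_{\chi(E)}\nabla(w\circ\chi^{-1})\cdot\nabla(v\circ\chi^{-1}).
\]
\end{Lemma}
\begin{proof}
Where $\nabla v=0$ put $\tilde a=I$. Elsewhere write $a$ in an orthonormal frame whose first vector $e$ is parallel to $\nabla v$, and obtain $\tilde a$ by replacing $a_{22}$ with $(1+a_{12}^2)/a_{11}$. Then $\tilde a\nabla v=a\nabla v$ and $\det\tilde a=1$. Since $I+a^2\le(\kappa+\kappa^{-1})a$,
\[
0<\operatorname{Trace}\tilde a=\frac{1+|ae|^2}{e\cdot ae}\le\kappa+\kappa^{-1}.
\]
So the eigenvalues of $\tilde a$ lie in $[\kappa^{-1},\kappa]$. Apply (Q1) and change variables.
\end{proof}

For such a map write $y_0:=\chi(x_0)$ and $\tilde b_j:=b_j\circ\chi^{-1}$. By \eqref{far} and (Q2),
\begin{equation}\label{c0}
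\tilde b_j=0\ \text{ on }\overline\D\cap B(y_0,c_0)\quad\text{for }j\ne j(x_0),\qquad c_0:=(7\delta_n/16)^\kappa.
\end{equation}
We also need the reflection $y^*:=1/\bar y$. If $|y|\le1\le|y'|$, then $|y'^*-y|\le|1-\bar y'y|\le|y'-y|$. So a disc $B$ centered in $\overline\D$ contains the reflection of $B\setminus\D$. Consequently, if $U\in H^1(\D)$ is harmonic in $B\cap\D$ and vanishes on $B\cap\partial\D$, the rule $U(y^*)=-U(y)$ extends it harmonically to $B$ and at most doubles its Dirichlet integral there.

The next lemma is the main step.

\begin{Lemma}\label{decay}
Let $r\le\delta_n$, and let $G\in L^2(\omega_r)^2$ be orthogonal to $\nabla P$ for every $P\in\F_n(x_0)$. Define $z\in H^1_0(\D)$ by
\[
a[z,v]=\int_{\omega_r}G\cdot\nabla v\qquad\text{for all }v\in H^1_0(\D).
\]
Then for all $R\ge r$,
\[
\|\nabla z\|_{\D\setminus\omega_R}\le C(r/R)^{n/(2\kappa)}\|G\|_{\omega_r}.
\]
\end{Lemma}
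\begin{proof}
Take $\chi$ from Lemma \ref{iso} with $v=z$. Put $U:=z\circ\chi^{-1}\in H^1_0(\D)$ and $\varrho:=\sup_{\omega_r}|\chi-y_0|$. Then $U$ is harmonic in $\D\setminus\overline B(y_0,\varrho)$, and it extends by reflection across $\partial\D\setminus\overline B(y_0,\varrho)$. Also $\|\nabla U\|^2=a[z]\le\kappa\|G\|_{\omega_r}^2$. We claim that
\begin{equation}\label{claim}
\|\nabla U\|_{\D\setminus B(y_0,t)}\le C(\varrho/t)^{n/2}\|\nabla U\|\qquad\text{for all }t>0.
\end{equation}
By (Q3), the set $\chi(\D\setminus\omega_R)$ lies outside $B(y_0,t)$ for $t=C^{-1}\varrho(R/r)^{1/\kappa}$. So the lemma follows from \eqref{claim} and Lemma \ref{iso}. The claim is trivial unless $2\varrho\le t\le2$ and $\varrho\le c_0/4$, which we now assume.

\emph{Critical points.} Let $j\ne j(x_0)$. We have $a[z,F_j]=0$, $F_j-b_j\in H^1_0(\D)$, and $b_j=0$ on $\omega_r$. Therefore
\[
\int_\D\nabla U\cdot\nabla\tilde b_j=a[z,b_j]=-a[z,F_j-b_j]=-\int_{\omega_r}G\cdot\nabla F_j=0.
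\]
By \eqref{c0}, $U$ is harmonic in a neighborhood of the support of $\tilde b_j$, so Green's formula gives $\int_{\partial\D}\tilde b_j\,\partial_\nu U=0$. On $\partial\D$ the function $\tilde b_j$ is positive on an arc and zero elsewhere. Hence $\partial_\nu U$ vanishes at some point $p_j$ of this arc. The tangential derivative vanishes there too. Thus the holomorphic function $\phi:=\partial_1U-i\partial_2U$ has $n$ distinct zeros $p_j\in\partial\D$, with $|p_j-y_0|\ge c_0$.

\emph{Maximum principle.} Put
\[
\Pi(y):=(y-y_0)(1-\bar y_0y),\qquad
S(y):=\frac{|\phi(y)|\,|\Pi(y)|^{n/2+1}}{\prod_j|y-p_j|}.
\]
Then $S^2$ is the modulus of a function that is holomorphic near the compact set $\Sigma:=\overline\D\setminus B(y_0,2\varrho)$. From
\[
|\phi(y^*)|=|y|^2|\phi(y)|,\qquad|\Pi(y^*)|=|y|^{-2}|\Pi(y)|,\qquad|y^*-p_j|=|y|^{-1}|y-p_j|
\]
we get $S(y^*)=S(y)$. Among the points where $S|_\Sigma$ is maximal, let $y'$ be one nearest to $y_0$. If $|y'-y_0|>2\varrho$, then $y'$ is a local maximum of $S$ in the plane; when $|y'|=1$ this follows from the symmetry. Then $S$ is constant near $y'$, and moving along the segment towards $y_0$ contradicts the choice of $y'$. Hence $|y'-y_0|=2\varrho$.

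The extension of $U$ is harmonic in $B(y',\varrho)$, so $|\phi(y')|\le C\varrho^{-1}\|\nabla U\|$. Moreover $|y'-p_j|\ge c_0/2$. Let $d_0:=1-|y_0|^2$. For $y\in\overline\D$, the number $|1-\bar y_0y|$ is at least $\max(d_0/2,|y-y_0|)$ and at most $d_0+|y-y_0|$. It follows that $|\Pi(y')|/|\Pi(y)|\le6\varrho/|y-y_0|$ for $y\in\Sigma$. The inequality $S(y)\le S(y')$ now gives
\[
|\phi(y)|\le C\varrho^{-1}\Big(\frac{\varrho}{|y-y_0|}\Big)^{n/2+1}\|\nabla U\|\qquad\text{for }y\in\Sigma.
\]
Squaring and integrating over $|y-y_0|\ge t$ proves \eqref{claim}.
\end{proof}

\begin{Lemma}\label{taylor}
Let $D>0$ and $D+1<n/(2\kappa)$. For $f\in L^2(\D)$ and $r>0$ there is $P\in\F_n(x_0)$ with
\[
\|\nabla(L^{-1}f-P)\|_{\omega_r}\le Cr[f]_{D,r}.
\]
\end{Lemma}
\begin{proof}
Let $w:=L^{-1}f$. If $r>\delta_n$, then $P=0$ works, because $\omega_2=\D$. Otherwise let $P$ minimize the left hand side, and apply Lemma \ref{decay} to $G:=\nabla(w-P)|_{\omega_r}$. We have
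\begin{equation}\label{dual}
\|G\|_{\omega_r}^2=\int_{\omega_r}G\cdot\nabla w=a[z,w]=\int_\D fz.
\end{equation}
Let $\tau:=1+|x-x_0|/r$ and fix $\gamma$ with $D+1<\gamma<n/(2\kappa)$. Summing over dyadic annuli gives
\[
\|\tau^\gamma\nabla z\|\le C\|G\|_{\omega_r},\qquad\|\tau^{1-\gamma}f\|\le C[f]_{D,r}.
\]
Multiply the inequality $\diiv\big(\tau^{2\gamma-2}(x-x_0)\big)\ge2\tau^{2\gamma-2}$ by $z^2$ and integrate by parts. Since $|x-x_0|\le r\tau$, we obtain
\begin{equation}\label{hardy}
\|\tau^{\gamma-1}z\|\le r\|\tau^\gamma\nabla z\|\le Cr\|G\|_{\omega_r}.
\end{equation}
The Cauchy--Schwarz inequality in \eqref{dual} finishes the proof.
\end{proof}

Since $\alpha+1<2\alpha=n_1/(2\kappa)$, this proves Theorem \ref{comp} for $q=1$, and it does so with $\F_n(x_0)$ in place of $W_1(x_0)$ for any $n\ge n_1$. To iterate, we must also control the error outside $\omega_r$. This rests on a doubling inequality.

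\begin{Lemma}\label{doubling}
There is $N=N(n,\kappa)$ such that $\|\nabla P\|_{\omega_{2r}}\le2^N\|\nabla P\|_{\omega_r}$ for all $P\in\F_n(x_0)$ and $r>0$.
\end{Lemma}
\begin{proof}
Let $P=\sum_{j\ne j(x_0)}\beta_jF_j$ with $\max|\beta_j|=1$. Take $\chi$ from Lemma \ref{iso} with $v=P$. Then $U:=P\circ\chi^{-1}$ is the harmonic function with boundary values $\sum\beta_j\tilde b_j$. Put $m(t):=\|\nabla U\|_{\D\cap B(y_0,t)}$. We have $m(t)^2\le a[P]\le a[\sum\beta_jb_j]\le C$.

We claim that $m(c_0/4)\ge c(n,\kappa)>0$. If not, take a sequence of coefficients, points and functions along which $m(c_0/4)\to0$. By (Q2), along a subsequence the numbers $\beta_j$ and the points $y_0$ converge, and the maps $\chi^{-1}$ converge uniformly on $\overline\D$. The functions $U$ then converge uniformly on $\overline\D$. Each of them has oscillation at least $\delta_n$, so the limit is a nonconstant harmonic function. But its gradient vanishes on an open subset of $\D$, which is impossible.

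It follows that $m(2t)\le Cm(t)$ for $t\ge c_0/4$. By \eqref{c0}, $U$ extends harmonically to $B(y_0,c_0)$, and $\tilde m(t):=\|\nabla U\|_{B(y_0,t)}$ satisfies $m\le\tilde m\le\sqrt2\,m$ for $t<c_0$. Now $\tilde m(t)^2$ is a power series in $t$ with nonnegative coefficients. So $\log\tilde m$ is convex in $\log t$, and $\tilde m(2t)/\tilde m(t)$ is nondecreasing. Hence $m(2t)\le Cm(t)$ for $t\le c_0/4$ as well.

Finally, by (Q3), for each $r$ there is $t$ with $B(y_0,t)\subset\chi(B(x_0,r))$ and $\chi(B(x_0,2r))\subset B(y_0,Ct)$. Lemma \ref{iso} transfers the doubling inequality from $U$ to $P$.
\end{proof}

\begin{Lemma}\label{growth}
Let $D>0$, $D+1<n/(2\kappa)$ and $D':=\max(N,D+1)+1$. For $f\in L^2(\D)$ and $r>0$ there is $P\in\F_n(x_0)$ with
\[
[\nabla(L^{-1}f-P)]_{D',r}\le Cr[f]_{D,r}.
\]
\end{Lemma}
\begin{proof}
We telescope in the manner of Campanato. Let $P_k$ be given by Lemma \ref{taylor} at the radius $r_k:=2^kr$, so that
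\[
e_k:=\|\nabla(L^{-1}f-P_k)\|_{\omega_{r_k}}\le C2^{k(D+1)}r[f]_{D,r}.
\]
For $k<l$, Lemma \ref{doubling} gives $\|\nabla(P_{k+1}-P_k)\|_{\omega_{r_l}}\le2^{(l-k)N}(e_k+e_{k+1})$. Therefore
\[
\|\nabla(L^{-1}f-P_0)\|_{\omega_{r_l}}\le C\sum_{k=0}^l2^{(l-k)N}e_k\le C2^{lD'}r[f]_{D,r}
\]
for all $l\ge0$, and we take $P=P_0$.
\end{proof}

We return to a general $\Omega$, where Lemmas \ref{taylor} and \ref{growth} hold with the same exponents.

\begin{Lemma}\label{poly}
Let $D>0$, $m\ge1$, $r\le1$ and $v\in H^m(\Omega)$. There is $\pi\in\mathbb P_{m-1}$ with $[v-\pi]_{D+m,r}\le Cr^m[\nabla^mv]_{D,r}$.
\end{Lemma}
\begin{proof}
For $R\le4$ the set $\omega_R$ is a bi-Lipschitz image of a convex set, and its area is comparable to $R^2$. So the Poincar\'e inequality holds on it with constant $CR$. Let $\bar v_k$ be the mean of $v$ on $\omega_{r_k}$, where $r_k=2^kr\le4$. Then $|\bar v_k-\bar v_{k-1}|\le C\|\nabla v\|_{\omega_{r_k}}$, and
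\[
\|v-\bar v_0\|_{\omega_{r_l}}\le Cr_l\sum_{k=0}^l\|\nabla v\|_{\omega_{r_k}}\le C2^{l(D+1)}r[\nabla v]_{D,r}.
\]
As $\omega_2=\Omega$, this is the case $m=1$. In general choose $\pi$ so that all derivatives of $v-\pi$ of order less than $m$ have mean zero on $\omega_r$, and apply this case $m$ times.
\end{proof}

We can now prove Theorem \ref{comp}. Let $\mathcal E$ be the sum on the right of \eqref{local}. Put $w_1:=L^{-1}f_1$ and $w_{k+1}:=\G w_k+L^{-1}f_{k+1}$, so that $w_q=w$. We show by induction that there are exponents $D_k$, depending only on $\kappa$, and functions $P_k\in W_k(x_0)$ with
\begin{equation}\label{ind}
[\nabla(w_k-P_k)]_{D_k,r}\le Cr^{2k-1}\mathcal E.
\end{equation}
For $k=1$ this is Lemma \ref{growth} with $D=\alpha$. Assume \eqref{ind} and put $D:=\max(D_k+1,\alpha+2k)$. Lemma \ref{poly} provides $c\in\R$ and $\pi\in\mathbb P_{2k-1}$ such that
\[
f:=K^{-1}(w_k-P_k-c)+f_{k+1}-\pi\qquad\text{satisfies}\qquad[f]_{D,r}\le Cr^{2k}\mathcal E.
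\]
Let $n_{k+1}:=\lfloor2\kappa(D+1)\rfloor+1\ge n_1$, and let $P\in\F_{n_{k+1}}(x_0)$ be given by Lemma \ref{growth} for this $f$. Set $P_{k+1}:=P+\G(P_k+c)+L^{-1}\pi\in W_{k+1}(x_0)$. Then $w_{k+1}-P_{k+1}=L^{-1}f-P$, so \eqref{ind} holds for $k+1$ with $D_{k+1}=D'$. For $k=q$, \eqref{ind} implies \eqref{local}. \qed

\subsection{Numerical Homogenization in Space: Proof of Theorems \ref{approx} and \ref{space}}\label{pspace}

\paragraph*{Approximation.}
Let $w$ be as in \eqref{class}. Write $\omega^i:=\omega_{2h}(x_i)$, and let $P_i\in W_q(x_i)$ be given by Theorem \ref{comp} with $r=2h$. Let $c_i$ be the mean of $w-P_i$ on $\omega^i$ if $x_i$ is interior, and let $c_i=0$ otherwise. In both cases
\[
\|w-P_i-c_i\|_{\omega^i}\le Ch\|\nabla(w-P_i)\|_{\omega^i}.
\]
Indeed, in the second case \eqref{far} shows that $(w-P_i)\circ\Psi^{-1}$ extends by zero to an $H^1$ function on $B(\Psi(x_i),2h)$, and a fixed fraction of this disc lies outside $\D$.

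The function $v:=\sum_i\varphi_i(P_i+c_i)$ belongs to $V^h$, and $w-v=\sum_i\varphi_i(w-P_i-c_i)$. As in \cite{BM}, the bounded overlap gives
\[
\|\nabla(w-v)\|^2\le C\sum_i\|\nabla(w-P_i)\|_{\omega^i}^2.
\]
For any $f\in L^2(\Omega)$, with the $i$-th bracket centered at $x_i$,
\[
\sum_i[f]_{\alpha,2h}^2\le C\sum_{l\ge1}4^{-\alpha l}\sum_i\|f\|_{\omega_{2^lh}(x_i)}^2\le C\sum_{l\ge1}4^{(1-\alpha)l}\|f\|^2\le C\|f\|^2,
\]
because $\alpha>1$. This proves \eqref{high}. The same argument, with Lemma \ref{taylor} and the subspaces $\F_{n_q}(x_i)\subset W_q(x_i)$, proves \eqref{first}. \qed

\paragraph*{Proof of Remark \ref{lip}.}
Cover $\overline\Omega$ by finitely many open sets $O'\Subset O$ such that each $\Omega':=O\cap\Omega$ is a bi-Lipschitz image of a disc. Choose $\zeta\in C_c^\infty(O)$ equal to $1$ near $\overline{O'}$. Assign each node to one set $O'$ containing it, and use at that node the space $\F_{n_1}$ of $\Omega'$. Let $w=L^{-1}f$ on $\Omega$. For small $r$, repeat the proof of Lemma \ref{taylor} in $\Omega'$ for the function $\zeta w\in H^1_0(\Omega')$, with $D=\alpha$ and hence $\gamma>2$. Identity \eqref{dual} becomes
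\[
\|G\|_{\omega_r}^2=a[z,\zeta w]=\int\zeta fz+\int(w\nabla z-z\nabla w)\cdot a\nabla\zeta.
\]
On the support of $\nabla\zeta$ we have $\tau\ge c/r$. By \eqref{hardy}, the last integral is therefore at most $Cr^\gamma\|f\|\,\|G\|_{\omega_r}$. Each local error thus acquires an extra term $Ch^\gamma\|f\|$. The squares of these $O(h^{-2})$ terms add up to at most $Ch^2\|f\|^2$, and the rest of the proof is unchanged. \qed

\paragraph*{The wave equation.}
We follow the classical energy argument (compare \cite{Ba}). For data of order $m$ and $j\le m$, the function $\partial_t^ju$ is the finite energy solution with initial values $(u_j,u_{j+1})$ and source $\partial_t^jg$. Hence
\begin{equation}\label{reg}
\|\nabla\partial_t^ju(t)\|+\|\partial_t^{j+1}u(t)\|\le C\M_m\qquad(0\le j\le m,\ 0\le t\le T).
\end{equation}
For $w\in H^1_0(\Omega)$ and $e:=w-\Rh w$, we have $\|e\|^2=a[e,L^{-1}e-v]$ for all $v\in V^h$. So \eqref{first} gives the Aubin--Nitsche estimate
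\begin{equation}\label{an}
\|w-\Rh w\|\le Ch\|\nabla(w-\Rh w)\|\le Ch\|\nabla w\|.
\end{equation}
Split $u-u_h=\eta+\theta$, with $\eta:=u-\Rh u$. Then $\theta(0)=\partial_t\theta(0)=0$ and
\[
(K^{-1}\partial_t^2\theta,\psi)+a[\theta,\psi]=-(K^{-1}\partial_t^2\eta,\psi)\qquad\text{for all }\psi\in V^h.
\]
The choice $\psi=\partial_t\theta$ yields
\begin{equation}\label{theta}
\|\partial_t\theta(t)\|+\|\nabla\theta(t)\|\le C\int_0^T\|\partial_t^2\eta\|\,dt.
\end{equation}
In case (i), $\|Lu\|=\|g-K^{-1}\partial_t^2u\|\le C\M_2$. By \eqref{first}, \eqref{reg} and \eqref{an},
\begin{equation}\label{eta1}
\|\nabla\eta\|+\|\partial_t\eta\|+\|\partial_t^2\eta\|\le Ch\M_2.
\end{equation}
In case (ii), iterating the identity $u=L^{-1}g-\G\partial_t^2u$ gives, for $l=0,1,2$,
\[
\partial_t^lu=\sum_{j=0}^{q-1}(-\G)^jL^{-1}\partial_t^{2j+l}g-(-\G)^{q-1}L^{-1}\big(K^{-1}\partial_t^{2q+l}u\big).
\]
This has the form \eqref{class}, with $\sum_k\|f_k\|_{H^{2k-2}}\le C\mathcal N_q$ by \eqref{reg}. So \eqref{high} and \eqref{an} give
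\begin{equation}\label{eta2}
\|\partial_t^l\eta\|+h\|\nabla\partial_t^l\eta\|\le Ch^{2q}\mathcal N_q\qquad(l=0,1,2).
\end{equation}
Theorem \ref{space} follows from \eqref{theta}, \eqref{eta1} and \eqref{eta2}. \qed

\subsection{Numerical Homogenization in Time and Space: Proof of Theorem \ref{time}}

Let $\mathcal Q_l(w):=\int_{t_l}^{t_{l+1}}w\,dt-\frac{\Delta t}2\big(w(t_l)+w(t_{l+1})\big)$ be the error of the trapezoidal rule. It satisfies
\[
\|\mathcal Q_l(w)\|\le\Delta t^{\,j}\int_{t_l}^{t_{l+1}}\|\partial_t^jw\|\,dt\qquad(j=1,2).
\]
Put $\theta^l:=\Rh u(t_l)-v^l$ and $\pi^l:=\Rh\partial_tu(t_l)-p^l$. By \eqref{wave} and \eqref{cn},
\begin{align*}
\theta^{l+1}-\theta^l-\tfrac{\Delta t}2(\pi^{l+1}+\pi^l)&=\Rh\mathcal Q_l(\partial_tu),\\
\big(K^{-1}(\pi^{l+1}-\pi^l),\psi\big)+\tfrac{\Delta t}2a[\theta^{l+1}+\theta^l,\psi]&=-\Big(\mathcal Q_l(Lu)+\int_{t_l}^{t_{l+1}}K^{-1}\partial_t^2\eta\,dt,\ \psi\Big).
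\end{align*}
Give $V^h\times V^h$ the norm $|(\theta,\pi)|^2:=a[\theta]+(K^{-1}\pi,\pi)$. For $e^l:=(\theta^l,\pi^l)$, these equations read $(I-\mathcal A)e^{l+1}=(I+\mathcal A)e^l+d^l$, where $\mathcal A$ is skew-adjoint and $d^l$ represents the right hand sides. Hence $|e^{l+1}|\le|e^l|+|d^l|$. Since $e^0=0$,
\[
\max_l|e^l|\le C\int_0^T\Big(\|\partial_t^2\eta\|+\Delta t^{\,j}\|\nabla\partial_t^{j+1}u\|+\Delta t^{\,j}\|\partial_t^jg-K^{-1}\partial_t^{j+2}u\|\Big)dt.
\]
Take $j=1$ in case (i) and $j=2$ in case (ii), and use \eqref{reg}, \eqref{eta1} and \eqref{eta2}. \qed

\subsection{The Number of Basis Functions: Proof of Theorems \ref{contrast}, \ref{three} and \ref{loglog}}

Both lower bounds use the following observation. If $Y\subset H^1_0(\Omega)$ is a subspace with $\dim Y>\dim V|_{B_h}$, then some nonzero $w\in Y$ has its gradient orthogonal in $L^2(B_h)$ to the gradients of all elements of $V$. For this $w$,
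\begin{equation}\label{count}
\inf_{v\in V}\|\nabla(w-v)\|\ge\|\nabla w\|_{B_h}.
\end{equation}

\paragraph*{Dependence on the contrast.}
In polar coordinates $(r,\vartheta)$ let $a=\kappa\,e_r\otimes e_r+\kappa^{-1}e_\vartheta\otimes e_\vartheta$, and let $J:=\lceil\kappa\rceil-1$. The functions $r^{j/\kappa}\cos j\vartheta$ and $r^{j/\kappa}\sin j\vartheta$, $1\le j\le J$, solve $Lw=0$, and their gradients are orthogonal on each $B_h$. Multiply them by a fixed smooth radial cutoff which equals $1$ on $B_{1/2}$ and vanishes near $\partial\D$, and let $Y$ be the span of the products. Then $\dim Y=2J\ge2\kappa-2$, and $\|\nabla w\|_{B_h}\ge ch^{J/\kappa}\|Lw\|$ for $w\in Y$ and $h\le1/2$. Since $J/\kappa<1$, Theorem \ref{contrast} follows from \eqref{count}. \qed

\paragraph*{Dimension three.}
We work on the cylinder $\R\times\T^2$, where $\T=\R/2\pi\mathbb Z$, with coordinates $(s,y_1,y_2)$ and the equation
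\begin{equation}\label{cyl}
\diiv(e^sA\nabla v)=0.
\end{equation}
All functions and matrix fields on the cylinder are smooth and invariant under the two reflections $y_i\mapsto-y_i$. Let $\nu:=5/16$ and $A_*:=\operatorname{diag}(1,\nu,\nu)$. Call $A$ \emph{admissible} if it is symmetric, $\frac14\le A\le2$, and $A=A_*$ both for $s\le0$ and for all large $s$. Call a solution of \eqref{cyl} on the whole cylinder \emph{regular} if $\int_{s<0}e^s(v^2+|\nabla v|^2)<\infty$. The flux $\int_{\T^2}e^s(A\nabla v)_1\,dy$ of a solution does not depend on $s$. It vanishes if $v$ is regular, since otherwise $\int_{\T^2}e^s|\nabla v|^2dy\ge ce^{-s}$.

Let $\Theta$ be a bi-Lipschitz map of $[0,\pi]^2$ onto the closed upper unit hemisphere. We transport functions to $\R^3$ by $x=e^s\Theta(y)$, followed by even reflection in $x_3$. The ball $B_1$ corresponds to $s<0$, and $dx$ is comparable to $e^{3s}ds\,dy$. The form $\int e^s\nabla w\cdot A\nabla v$ becomes $\int\nabla w\cdot a\nabla v\,dx$, where $a$ is symmetric with absolute ellipticity bounds. A function $v$ that agrees with a regular solution for $s<0$ becomes an element of $H^1_{\rm loc}(\R^3)$, and
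\begin{equation}\label{transport}
|Lv|\le Ce^{-3s}|\diiv(e^sA\nabla v)|.
\end{equation}
The plane $x_3=0$ contributes nothing to $Lv$ because of the symmetries, and the origin contributes nothing because it has zero capacity.

For $k\ge1$ define $\lambda_k>0$ by $\lambda_k(\lambda_k+1)=\nu k^2$. Then $\lambda_1=1/4$, and $e^{\lambda_ks}\cos ky_i$ solves \eqref{cyl} for $A_*$. We say that $v$ has \emph{type $k$} if, for some $c\ne0$ and $i\in\{1,2\}$, the difference $v-ce^{\lambda_ks}\cos ky_i$ and its gradient are $o(e^{\lambda_ks})$ as $s\to\infty$.

\begin{Lemma}\label{glue}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $A_0=\operatorname{diag}(1,\nu_1,\nu_2)$ be constant, with $\nu_1,\nu_2\in[\nu,5\nu]$. Let $v$ and $\tilde v$ solve \eqref{cyl} for $A_0$ on $Z=[s_0,s_0+1]\times\T^2$, with zero flux, and suppose that
\[
\|\tilde v-v\|_{C^1(Z)}<\varepsilon_0\min_Z|\nabla v|.
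\]
Then there are a symmetric $A$ with $\frac14\le A\le2$, equal to $A_0$ near both ends of $Z$, and a solution for $A$ that equals $v$ near $s=s_0$ and $\tilde v$ near $s=s_0+1$.
\end{Lemma}
\begin{proof}
Let $\zeta(s)$ be a translate of a fixed smooth function, equal to $0$ near $s_0$ and to $1$ near $s_0+1$. Put $w:=\tilde v-v$. As the fluxes vanish, the equation $\Delta_y\psi=\partial_sw$ has a solution of mean zero on each torus, and $|\nabla_y\psi|\le C\|w\|_{C^1(Z)}$. The field
\[
\mathcal J:=A_0\nabla v+\zeta A_0\nabla w-\zeta'\,(0,\nabla_y\psi)
\]
satisfies $\diiv(e^s\mathcal J)=0$. Let $X:=\nabla(v+\zeta w)$ and $E:=\mathcal J-A_0X=-\zeta'\,(w,\nabla_y\psi)$. If $\varepsilon_0$ is small, then $X\ne0$ and $|E|\le|X|/48$. The matrix
\[
A:=A_0+\frac{E\otimes X+X\otimes E}{|X|^2}-\frac{(E\cdot X)\,X\otimes X}{|X|^4}
\]
satisfies $AX=\mathcal J$ and $|A-A_0|\le1/16$, and it respects the reflections. So $v+\zeta w$ is the required solution.
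\end{proof}

\begin{Lemma}\label{lower}
Let $A$ be admissible, let $v$ be a regular solution of type $k\ge2$, and let $s_*\ge0$. There are an admissible $A'$ and a regular solution $v'$ for $A'$ of type $k-1$ such that $(A',v')=(A,v)$ for $s\le s_*$.
\end{Lemma}
\begin{proof}
By symmetry and scaling, we may assume that $v$ is asymptotic to $v_1:=e^{\lambda_ks}\cos ky_1$. We make four successive changes on disjoint slabs, each to the right of the previous one, starting beyond $s_*$ in the region where $A=A_*$. The bound $|\nabla(e^{\lambda s}\cos jy_i)|\ge\min(\lambda,j)e^{\lambda s}$ provides the hypothesis of Lemma \ref{glue} each time it is used.

First, on a distant slab, pass from $v$ to $v_1$ by Lemma \ref{glue}.

Second, raise the entry $A_{33}$ smoothly in $s$ from $\nu$ to $5\nu$. The function $v_1$ remains a solution, as it does not depend on $y_2$.

Third, the new constant matrix has the solution $v_2:=e^{\mu s}\cos(k-1)y_2$, where $\mu>0$ and $\mu(\mu+1)=5\nu(k-1)^2$. Since $5(k-1)^2>k^2$, we have $\mu>\lambda_k$. By Lemma \ref{glue}, pass from $v_1$ to $v_1+tv_2$ for a small $t>0$. Much farther out, where $tv_2$ dominates, pass from $v_1+tv_2$ to $tv_2$.

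Fourth, lower $A_{33}$ smoothly back to $\nu$. The solution continues as $\phi(s)\cos(k-1)y_2$, where $(e^s\phi')'=e^sA_{33}(k-1)^2\phi$. Both $\phi$ and $\phi'$ start positive and hence stay positive. For large $s$ we have $\phi=c_+e^{\lambda_{k-1}s}+c_-e^{-(1+\lambda_{k-1})s}$, and $c_+\ne0$ because $\phi$ does not tend to zero. So the new solution has type $k-1$.
\end{proof}

\begin{Lemma}\label{family}
For all $m\in\mathbb N$ and $\varepsilon>0$ there are an admissible $A$ and compactly supported functions $w_1,\dots,w_m\in H^1(\R^3)$ whose gradients are orthonormal in $L^2(B_1)$ and which satisfy $\|Lw_j\|_{\R^3}\le\varepsilon$.
\end{Lemma}
\begin{proof}
We use induction, starting from $m=0$ and $A=A_*$. Given $A$ and $w_1,\dots,w_m$, choose $s_*>1$ so that $A=A_*$ and all $w_j$ vanish for $s\ge s_*-1$.

Let $H$ be the Hilbert space with squared norm $\int e^s(z^2+|\nabla z|^2)$ on the cylinder. The form of \eqref{cyl} is coercive on $H$, by Hardy's inequality $\int e^sz^2\le4\int e^s(\partial_sz)^2$. As $A-A_*$ has compact support, the Lax--Milgram theorem gives for each $k\ge1$ a regular solution
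\[
e^{\lambda_ks}\cos ky_1+z_k,\qquad z_k\in H.
\]
It is smooth by elliptic regularity and symmetric by uniqueness. For $s\ge s_*-1$ the Fourier coefficients of $z_k$ in $y$ are combinations of two exponentials $e^{\lambda s}$, one with $\lambda\ge0$ and one with $\lambda\le-1$. The first is excluded because $z_k\in H$. So $z_k$ and $\nabla z_k$ are bounded for $s\ge s_*$.

Some nontrivial combination $v$ of these solutions, with $1\le k\le m+1$, satisfies $\int_{B_1}\nabla v\cdot\nabla w_j\,dx=0$ for all $j\le m$. It has type $k$, where $k$ is the largest index that occurs. In particular it is not constant. A solution of an elliptic equation such as \eqref{cyl} with smooth coefficients that is constant on an open set is constant everywhere \cite{Ar}. We can therefore normalize $v$ so that $\|\nabla v\|_{B_1}=1$.

Apply Lemma \ref{lower} $k-1$ times. This leaves $v|_{B_1}$ and the functions $Lw_j$ unchanged, and afterwards $|v|+|\partial_sv|=O(e^{s/4})$. Put $w_{m+1}:=\zeta(s-s_1)v$, where $\zeta$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By \eqref{transport}, as $s_1\to\infty$ the function $Lw_{m+1}$ is $O(e^{-7s_1/4})$ and is supported in a set of volume $O(e^{3s_1})$. Thus $\|Lw_{m+1}\|_{\R^3}=O(e^{-s_1/4})$, which is at most $\varepsilon$ for large $s_1$.
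\end{proof}

To prove Theorem \ref{three}, replace $a(x)$ by $a(x/h)$, and let $Y$ be the span of the functions $w_j(x/h)$. For small $h$ it lies in $H^1_0(\Omega)$. By scaling, every $f$ in the $m$-dimensional space $LY$ satisfies
\begin{equation}\label{bad}
\|\nabla L^{-1}f\|_{B_h}\ge\frac h{\varepsilon\sqrt m}\|f\|.
\end{equation}
It remains to make the coefficient scalar. By the theorem of Marino and Spagnolo \cite{MS}, there are scalar coefficients $a_l$, with positive lower and upper bounds depending only on the dimension and the bounds of $a$, whose operators satisfy $L_l^{-1}f\rightharpoonup L^{-1}f$ in $H^1_0(\Omega)$ for every $f$. The unit sphere of $LY$ is compact and the left side of \eqref{bad} is weakly lower semicontinuous. So for large $l$, \eqref{bad} holds on $LY$ for $L_l$, with half the constant. Multiply $a_l$ by an absolute constant so that $1\le a_l\le\Lambda$. If $\varepsilon$ was chosen small enough in terms of $m$ and $M$, the theorem follows from \eqref{count} applied to $L_l^{-1}(LY)$. \qed

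\paragraph*{The doubly logarithmic bound.}
We split the solution into a near field and far fields, as in \cite{GGS}. The far fields are handled by products of singular values, in the spirit of the determinant argument of Li and Wang used in \cite{HMP}.

Extend all functions by zero outside $\Omega$. Fix a node $x_i$ whose tensor product hat function $\varphi_i$ does not vanish on $\Omega$, and let $Q_k:=x_i+(-2^kh,2^kh)^d$. Choose $k_*\le C\log(1/h)$ with $\Omega\subset Q_{k_*}$. Let $\mathcal H_k$ be the closure in $L^2(Q_k)$ of the set of $v\in H^1_0(\Omega)$ with $Lv=0$ in $Q_k\cap\Omega$. If $\varphi$ is Lipschitz and vanishes outside $Q_k$, then for $v\in\mathcal H_k$ we have $\varphi v\in H^1_0(\Omega)$ and Caccioppoli's identity
\begin{equation}\label{cacc}
a[\varphi v]=\int v^2\,\nabla\varphi\cdot a\nabla\varphi.
\end{equation}
In particular $\|\nabla v\|_{Q_k}\le C(2^kh)^{-1}\|v\|_{Q_{k+1}}$ on $\mathcal H_{k+1}$. Approximation by piecewise constants then shows that the singular values of the restriction $\mathcal H_{k+1}\to\mathcal H_k$ satisfy $\sigma_j\le Cj^{-1/d}$.

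Horn's inequality \cite{Ho} states that $\prod_{j\le n}\sigma_j(T_1T_2)\le\prod_{j\le n}\sigma_j(T_1)\sigma_j(T_2)$ for compact operators. So the restriction $\mathcal H_l\to\mathcal H_0$ satisfies
\[
\sigma_n\le\big(C(n!)^{-1/(dn)}\big)^l\le\varepsilon^{2l},\qquad\varepsilon:=2^{-3-d/2},
\]
for a fixed $n$ depending only on $d$ and $a_{\max}/a_{\min}$. Let $Y_i\subset\mathcal H_0$ be spanned by the first $n$ left singular vectors of these restrictions, for the powers of two $l\le k_*$. Then $\dim Y_i\le C\log\log(1/h)$. Every $k\ge1$ lies in $[l,2l)$ for a power of two $l$. Therefore
\begin{equation}\label{dist}
\min_{P\in Y_i}\|v-P\|_{Q_0}\le\varepsilon^k\|v\|_{Q_k}\qquad(v\in\mathcal H_k,\ 0\le k\le k_*).
\end{equation}

Let $w_k\in H^1_0(Q_k\cap\Omega)$ solve $Lw_k=f$ in $Q_k\cap\Omega$. Then $w_{k_*}=w:=L^{-1}f$, $w_{k+1}-w_k\in\mathcal H_k$, and
\[
\|w_k\|+2^kh\|\nabla w_k\|\le C4^kh^2\|f\|_{Q_k}.
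\]
Apply \eqref{dist} to each term of $w-w_0=\sum_{k<k_*}(w_{k+1}-w_k)$, and then use \eqref{cacc}. This gives $P_i\in Y_i$ with
\[
\|\nabla(\varphi_i(w-P_i))\|\le Ch\sum_{k\ge0}(4\varepsilon)^k\|f\|_{Q_{k+1}}.
\]
Now $\sum_i\|f\|_{Q_{k+1}}^2\le C2^{kd}\|f\|^2$ and $4\varepsilon\,2^{d/2}=1/2$. Summing the squares over $i$ proves \eqref{first} for $V^h:=\sum_i\varphi_iY_i$. The proofs of case (i) of Theorems \ref{space} and \ref{time} use no other property of $V^h$. This proves Theorem \ref{loglog}. \qed

\section{Conclusion and Further Remarks}\label{conclusion}

In the plane, finitely many global solutions describe all other solutions at every point and every scale, whatever the medium. This confirms the principle proposed at the end of \cite{OZ08}, with one correction: on patches of uniform size, the number of solutions needed is of the order of the square root of the contrast and is not given by the space dimension. In dimension three the principle fails, because a solution can lose its oscillations as the scale increases (Lemma \ref{lower}).

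Some questions remain. As in \cite{OZ08}, the precomputed functions are taken to be exact. We have not studied the conditioning of the generators in \eqref{Vh}, and we report no computations. The integers $n_2,n_3,\dots$ come from a compactness argument and are not explicit. In dimension three, Theorem \ref{three} concerns the largest number of basis functions at a node. It does not exclude a bounded average number, and we do not know whether the rate $\log\log(1/h)$ is sharp.

\begin{thebibliography}{99}\small
\bibitem{AH} A. Abdulle and P. Henning, Localized orthogonal decomposition method for the wave equation with a continuum of scales, Math. Comp. 86 (2017), 549--587.
\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., AMS, 2006.
\bibitem{AM} G. Alessandrini and R. Magnanini, Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, SIAM J. Math. Anal. 25 (1994), 1259--1268.
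\bibitem{AN} G. Alessandrini and V. Nesi, Univalent $\sigma$-harmonic mappings, Arch. Ration. Mech. Anal. 158 (2001), 155--171.
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{BCO} I. Babu\v{s}ka, G. Caloz and J. E. Osborn, Special finite element methods for a class of second order elliptic problems with rough coefficients, SIAM J. Numer. Anal. 31 (1994), 945--981.
\bibitem{BL} I. Babu\v{s}ka and R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, Multiscale Model. Simul. 9 (2011), 373--406.
\bibitem{BM} I. Babu\v{s}ka and J. M. Melenk, The partition of unity method, Internat. J. Numer. Methods Engrg. 40 (1997), 727--758.
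\bibitem{Ba} G. A. Baker, Error estimates for finite element methods for second order hyperbolic equations, SIAM J. Numer. Anal. 13 (1976), 564--576.
\bibitem{GGS} L. Grasedyck, I. Greff and S. Sauter, The AL basis for the solution of elliptic problems in heterogeneous media, Multiscale Model. Simul. 10 (2012), 245--258.
\bibitem{HMP} M. Hauck, C. Ma and D. Peterseim, Local approximation of $A$-harmonic functions and the super-localization conjecture, arXiv:2610.25230.
\bibitem{HP} M. Hauck and D. Peterseim, Super-localization of elliptic multiscale problems, Math. Comp. 92 (2023), 981--1003.
\bibitem{Ho} A. Horn, On the singular values of a product of completely continuous operators, Proc. Nat. Acad. Sci. USA 36 (1950), 374--375.
\bibitem{JEG} L. Jiang, Y. Efendiev and V. Ginting, Analysis of global multiscale finite element methods for wave equations with continuum spatial scales, Appl. Numer. Math. 60 (2010), 862--876.
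\bibitem{KKMW} B. Kalyanaraman, F. Krumbiegel, R. Maier and S. Wang, Enriched higher-order multiscale approaches with applications to wave propagation, arXiv:2605.30118.
\bibitem{MP} A. M\aa lqvist and D. Peterseim, Localization of elliptic multiscale problems, Math. Comp. 83 (2014), 2583--2603.
\bibitem{MS} A. Marino and S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$, Ann. Scuola Norm. Sup. Pisa 23 (1969), 657--673.
\bibitem{Mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, Arch. Ration. Mech. Anal. 54 (1974), 105--117.
\bibitem{OZ07} H. Owhadi and L. Zhang, Metric-based upscaling, Comm. Pure Appl. Math. 60 (2007), 675--723.
\bibitem{OZ08} H. Owhadi and L. Zhang, Numerical homogenization of the acoustic wave equations with a continuum of scales, Comput. Methods Appl. Mech. Engrg. 198 (2008), 397--406; arXiv:math/0604380.
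\bibitem{OZ11} H. Owhadi and L. Zhang, Localized bases for finite-dimensional homogenization approximations with nonseparated scales and high contrast, Multiscale Model. Simul. 9 (2011), 1373--1398.
\bibitem{Pl} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. 11 (1963), 95--100.
\bibitem{Ye} C. Ye, An order-one lower bound on the error of scalable generalized multiscale finite element space constructions, arXiv:2607.13888.
\end{thebibliography}
\end{document}
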